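\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{On an approximate Berge--Fulkerson theorem for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\pf}{{\it Proof.}\ }
\newcommand{\ep}{\hfill$\square$\medskip}
\begin{document}

\maketitle

\begin{abstract}
In dual form, a 4-coloring of a signed planar graph is a pair of disjoint $T$-joins. Such a pair need not exist, but conjectures of Berge, Fulkerson and Seymour predict an optimal packing once each edge may be used a bounded number of times. We prove an approximate version for all graphs and all signatures. In particular, for even $n$, every bridgeless graph has $(3/2+o(1))n$ even subgraphs covering each edge exactly $n$ times, where $o(1)$ does not depend on the graph. The constant $3/2$ is best possible.
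\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. For a set $X$ of vertices, $E(X)$ is the set of edges with both ends in $X$, and the \emph{cut} $\delta(X)$ is the set of edges with exactly one end in $X$. Let $T$ be a set of vertices of even size. A \emph{$T$-join} is a set of edges whose vertices of odd degree are exactly those of $T$, and an \emph{even subgraph} is an $\emptyset$-join. A \emph{$T$-cut} is a cut $\delta(X)$ with $|X\cap T|$ odd. Every $T$-join meets every $T$-cut.

A \emph{signed graph} is a graph $G$ with a mapping $\sigma:E(G)\to\{-1,1\}$. A \emph{4-coloring} of it is a mapping $c:V(G)\to\{\pm1,\pm2\}$ with $c(u)\ne\sigma(uv)c(v)$ on every edge. M\'a\v cajov\'a, Raspaud and \v Skoviera \cite{MRS} conjectured that every simple signed planar graph has one. Kardo\v s and Narboni \cite{KN} found a counterexample by working in the dual graph. More recently, Wang and Zhou \cite{WZ} found one with circular chromatic number five.

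In the dual, this is a packing problem (see also \cite{NY}). Let $G$ be a connected plane graph, and let $T$ be the set of faces whose boundary has an odd number of positive edges. The $T$-joins of the dual are the sets $\{uv:f(u)=\sigma(uv)f(v)\}$ with $f:V(G)\to\{-1,1\}$. After renaming the four colors as $(\pm1,\pm1)$, a 4-coloring thus amounts to two disjoint $T$-joins. When all edges are positive, the Four Color Theorem even provides three. The example of \cite{KN} shows that this fails for other signatures, and the Petersen graph shows that the dual statement fails without planarity.

Both failures are expected to disappear when edges may be used a bounded number of times. An \emph{$(m,n)$-cover} of a graph is a list of $m$ even subgraphs, repetitions allowed, such that every edge lies in exactly $n$ of them. The Four Color Theorem says that bridgeless planar graphs have $(3,2)$-covers. The following is a standard form of the Berge--Fulkerson conjecture.

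\begin{conjecture} \cite{Ful}
Every bridgeless graph has a $(6,4)$-cover.
\label{conj:bf}
\end{conjecture}

Its counterpart for arbitrary $T$, that is, for arbitrary signatures, goes back to Seymour.

\begin{conjecture} \cite{Sey,Cor}
If every $T$-cut has at least $r$ edges, then there is a list of $4r$ $T$-joins using each edge at most four times.
\label{conj:seymour}
\end{conjecture}

Both ratios are attained if the length of the list may grow with the graph, by theorems of Edmonds \cite{Edm} and of Edmonds and Johnson \cite{EJ}. Much less is known for lists of bounded length. Every bridgeless graph has a $(7,4)$-cover, by Bermond, Jackson and Jaeger \cite{BJJ}, and a $(10,6)$-cover, by Fan \cite{Fan}. We know of no earlier result with $m/n<5/3$. In the setting of Conjecture \ref{conj:seymour}, a theorem of DeVos and Seymour \cite{DS} gives $r$ $T$-joins using each edge at most twice, which is half of the optimum. For planar graphs and $r=3$, the optimum follows from a theorem of Dvo\v r\'ak, Kawarabayashi and Kr\'al' \cite{DKK}.

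We prove that lists of bounded length come arbitrarily close to the optimal ratios, in every graph. More generally, the edge probabilities of any random $T$-join can be reproduced, within $\varepsilon$ on every edge, by a list whose length depends only on $\varepsilon$ (Theorem \ref{th:main}). Independent sampling only gives a length logarithmic in the size of the graph. We deduce an approximate form of Conjecture \ref{conj:seymour} for each $r$ (Corollary \ref{cor:joins}), and $(m,n)$-covers with $m/n$ tending to $3/2$ (Theorem \ref{th:cover}). The two conjectures themselves are not settled here.

\section{Results}

The proof of Theorem \ref{th:main} has three stages. We first decompose the graph along cuts of bounded size. We then build a list of edge sets that are even subgraphs except for rare errors, which arise only in the highly connected parts of the decomposition. Finally, we use the high connectivity to repair the errors.

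The \emph{marginal} of an edge in a random edge set is the probability that the set contains it. The \emph{frequency} of an edge in a list of edge sets is the proportion of entries containing it. The \emph{law} of a list is the probability law of a uniformly chosen entry.

Distances between laws are total variation distances. Two laws at distance $d$ can be coupled so as to differ with probability $d$. Likewise, suppose that the law of a list of length $k$ is at distance $d$ from a law whose values are multiples of $1/k$. Then changing $dk$ entries gives a list with the latter law.

\begin{definition}
A \emph{$(t,K)$-hierarchy} of a graph $G$ is a rooted tree whose nodes are subsets of $V(G)$, such that
\begin{enumerate}
\item[(i)] the root is $V(G)$, the leaves are the singletons, and the children of every other node partition it into at least two parts;
\item[(ii)] every node $X$ induces a connected subgraph, and $|\delta(X)|\le t$;
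\item[(iii)] if a node has more than $t$ children, then any two of them are joined by $K$ edge-disjoint paths of $G$.
\end{enumerate}
A node with more than $t$ children is \emph{wide}. A child $C$ of $X$ is \emph{free} if $X$ is wide and $\delta(C)\cap\delta(X)=\emptyset$. Otherwise it is \emph{pinned}.
\end{definition}

Every node has at most $t$ pinned children.

\begin{lemma}
For every $K$ there is $t$ such that every connected loopless graph of maximum degree at most three has a $(t,K)$-hierarchy.
\label{lem:hierarchy}
\end{lemma}

\pf We use a theorem of Cygan et al.\ \cite{CLP,CKL}: for every $K$ there is $q\ge1$ such that every graph has a tree-decomposition with the following two properties. Adjacent bags share at most $q$ vertices. For every bag, and every separation of the graph of order at most $K$, one side contains at most $q$ vertices of the bag. By Menger's theorem, any two subsets of a bag, each of size greater than $q$, are then joined by $K$ disjoint paths.

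Root such a decomposition of $G$. For a vertex $a$ of its tree, let $V_a$ be the set of vertices of $G$ that occur only in the bags of $a$ and its descendants. Call a set a \emph{piece} if it is a singleton or a component of some $G[V_a]$. Then $V(G)$ is a piece, and $|\delta(X)|\le3q$ for every piece $X$.

Let $X$ be a piece with at least two vertices. Choose $a$ as deep as possible such that $X$ is a component of $G[V_a]$, and let $B$ be the intersection of $X$ with the bag of $a$. The vertices of $V_a$ outside this bag are partitioned by the sets $V_c$, for $c$ a child of $a$, and no edge joins two of these sets. Hence $B\ne\emptyset$, and the components of $G[X\setminus B]$ are pieces. We call these components and the singletons of $B$ the \emph{parts} of $X$.

Adjacency makes the parts into a connected graph of maximum degree at most $3q$, in which every edge is incident to a singleton of $B$. Put $s=3q+4$. A connected set of at least $s$ parts contains at least $(s-1)/3>q$ vertices of $B$, as can be seen by counting the edges of a spanning tree.

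Put $N=(3q+1)s$. If $X$ has at most $N$ parts, we take them as its children. Otherwise, take a rooted spanning tree on the parts. As long as at least $s$ parts remain, remove a smallest set of at least $s$ parts that consists of a part and its remaining descendants. Such a set has at most $3qs$ parts. Add any leftover parts to the last set removed.

This divides $X$ into at least two connected \emph{cells}, each made of between $s$ and $N$ parts. Any two cells are joined by $K$ disjoint paths. We take the cells as the children of $X$, and the parts in a cell as the children of that cell. Repeating the construction in every part gives a $(3qN,K)$-hierarchy.
\ep

A hierarchy can be arbitrarily deep, so rounding errors must not accumulate along it. The next lemma rounds all laws in a mutually consistent way. A similar use of Fourier coefficients and of mixing with the uniform law appears in work of Raghavendra and Steurer \cite{RS}. Below, the subsets of a finite set are regarded as a vector space over $\mathbb F_2$.

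\begin{lemma}
For every $b$ and $0<\eta<1$ there is an integer $k_0$ with the following property. To every law $\pi$ on an $\mathbb F_2$-vector space of dimension at most $b$ one can assign a law $[\pi]$ on the same space, so that
\begin{enumerate}
\item[(i)] the values of $[\pi]$ are multiples of $1/k_0$;
\item[(ii)] $[\pi]$ is within distance $2\eta$ of $\pi$, and is supported on the span of the support of $\pi$;
\item[(iii)] if a linear map between two such spaces sends $\pi$ to $\pi'$, then it sends $[\pi]$ to $[\pi']$.
\end{enumerate}
\label{lem:round}
\end{lemma}

\pf Choose an integer $Q\ge2^b/\eta$, and put $k_0=2^bQ$. Let $\rho(1)=1$, and let $\rho(a)=\lfloor Q(1-\eta)a\rfloor/Q$ for $a\ne1$. For a law $\pi$ on $V$ and a linear form $\ell\in V^*$, put $\hat\pi(\ell)=\sum_y\pi(y)(-1)^{\ell(y)}$. Define
$$[\pi](y)=\frac1{|V|}\sum_{\ell\in V^*}\rho(\hat\pi(\ell))\,(-1)^{\ell(y)}.$$
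This function satisfies (i). Its Fourier coefficient at $\ell$ is $\rho(\hat\pi(\ell))$, so its values sum to $1$. The image of a function under a linear map $\varphi$ has, at $\ell$, the Fourier coefficient that the function has at $\ell\circ\varphi$. This proves (iii).

Let $U$ be the span of the support of $\pi$. The number $\hat\pi(\ell)$ depends only on the restriction of $\ell$ to $U$, and equals $1$ exactly when this restriction is zero. Therefore $[\pi]$ vanishes outside $U$,  and for $y\in U$ we have
$$\Bigl|[\pi](y)-(1-\eta)\pi(y)-\frac\eta{|U|}\Bigr|\le\frac1Q\le\frac\eta{|U|}.$$
So $[\pi]$ is nonnegative and satisfies (ii).
\ep

A wide node may have too many children for Lemma \ref{lem:round} to apply. We treat such nodes by edge-coloring, after replacing each free child by a graph of bounded size with almost the same behavior. This is an approximate analogue of protrusion replacement \cite{BFL}.

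\begin{definition}
A \emph{gadget} $\Gamma$ is a loopless graph with weights on its edges and an ordered set of vertices called \emph{terminals}. A matching of $\Gamma$ is \emph{inner} if it covers all non-terminal vertices. Its \emph{trace} is the set of terminals that it covers. A \emph{realization} of $\Gamma$ is a random inner matching whose marginals equal the weights. We write $L(\Gamma)$ for the set of laws of the traces of realizations.
\end{definition}

\begin{lemma}
For every $t$ and $0<\eta<1$ there is $k_1$ with the following property. Let $\Gamma_1,\dots,\Gamma_n$ be disjoint gadgets, each with at most $t$ terminals. Let $P$ be a set of disjoint pairs of terminals, each pair meeting two gadgets. Suppose that the gadgets have jointly distributed realizations $M_1,\dots,M_n$ in which the terminals of each pair are always both covered or both uncovered.

Then, for every $h\ge k_1$, each $\Gamma_j$ has a list $y_j^1,\dots,y_j^h$ of sets of terminals such that
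\begin{enumerate}
\item[(i)] the law of this list is within $\eta$ of a member of $L(\Gamma_j)$;
\item[(ii)] for each pair in $P$, there are at most $\eta h$ indices $i$ for which $\bigcup_jy_j^i$ contains exactly one of its terminals.
\end{enumerate}
\label{lem:gadgets}
\end{lemma}

\pf Put $\alpha=\eta/5$. For each $s\le t$, partition the set of laws on the subsets of $\{1,\dots,s\}$ into finitely many classes of diameter at most $\alpha$. Consider the gadgets with $s$ terminals that have a realization. Two of them have the same \emph{type} if their sets $L(\Gamma)$ meet the same classes. There are finitely many types, and we fix a representative of each. Let $m\ge1$ bound the numbers of edges of the representatives.

Choose $\theta>0$ with $(6m+2)\theta\le\alpha$ and with the following property: if a random inner matching of a representative $\Gamma$ has marginals within $(2m+1)\theta$ of the weights, then the law of its trace is within $\alpha$ of $L(\Gamma)$. This is possible by compactness, because there are finitely many representatives and each has finitely many matchings.

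Kahn \cite{Kah} proved that the chromatic index of a loopless multigraph is $(1+o(1))\chi'_f$ as its fractional chromatic index $\chi'_f$ tends to infinity. So there is $k_1\ge2/\theta$ such that, for $h\ge k_1$, every loopless multigraph with $\chi'_f\le(1-\theta/2)h$ is $h$-edge-colorable. Given a random matching with marginals $z_e$ in any graph, this applies to the multigraph with $\lfloor(1-\theta/2)hz_e\rfloor$ copies of each edge $e$. The color classes form a list of $h$ matchings whose frequencies are within $\theta$ of the $z_e$.

Now let $\Gamma'_j$ be a copy of the representative of the type of $\Gamma_j$, with the terminals identified in order. It has a realization $M'_j$ whose trace has law within $\alpha$ of that of the trace of $M_j$. We choose all the $M'_j$ on a common probability space with the $M_j$, so that for each $j$ the two traces differ with probability at most $\alpha$.

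Let $H$ be the union of the $\Gamma'_j$, with each pair of $P$ added as an edge. Extend $\bigcup_jM'_j$ to a random matching of $H$ by adding the pairs whose terminals are both uncovered. This matching always covers the non-terminal vertices, and it misses a given paired terminal with probability at most $2\alpha$. Take a list of $h$ matchings of $H$ whose frequencies are within $\theta$ of its marginals.

A given paired terminal is missed by a proportion at most $2\alpha+(m+1)\theta$ of the list. For each $j$, a proportion at most $2m\theta$ of the restrictions to $\Gamma'_j$ fail to be inner. Replace these restrictions by arbitrary inner matchings, and let $y_j^1,\dots,y_j^h$ be the traces of the resulting list. The frequencies in this list of inner matchings are within $(2m+1)\theta$ of the weights. So the law of the traces is within $\alpha$ of $L(\Gamma'_j)$, and hence within $2\alpha$ of $L(\Gamma_j)$. This proves (i).

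If a matching of $H$ covers both terminals of a pair, then either it uses the edge between them or it covers both inside their gadgets. In either case the two terminals agree, unless one of the two restrictions was replaced. The proportion of indices counted in (ii) is therefore at most $2(2\alpha+(m+1)\theta)+4m\theta\le\eta$.
\ep

We now combine the two kinds of rounding. Two edge sets \emph{agree} on an edge if both contain it or neither does.

\begin{lemma}
For every $t$ and $0<\eta<1$ there is $k$ with the following property. Let $G$ be a loopless graph of maximum degree at most three with a $(t,K)$-hierarchy, and let $x_e$ be the marginals of a random even subgraph of $G$. Then each node $X$ can be given a list $y_X^1,\dots,y_X^k$ of subsets of $\delta(X)$ of even size, so that
\begin{enumerate}
\item[(a)] if $C$ is a child of $X$, then $y_C^i$ and $y_X^i$ agree on every edge of $\delta(C)\cap\delta(X)$, for all $i$;
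\item[(b)] if an edge joins two children $C,C'$ of a node, then $y_C^i$ and $y_{C'}^i$ disagree on it for at most $13\eta k$ indices $i$, and for none if both children are pinned;
\item[(c)] if $v$ is an end of $e$, then the frequency of $e$ in the list of $\{v\}$ is within $2\eta$ of $x_e$.
\end{enumerate}
\label{lem:lists}
\end{lemma}

\pf Let $k=k_0k_1$, where $k_0$ comes from Lemma \ref{lem:round} with $b=t^2$, and $k_1$ from Lemma \ref{lem:gadgets}.

For a node $X$, let $W(X)$ consist of the subsets of $E(X)\cup\delta(X)$ that have even degree at every vertex of $X$. Going down from the root, we construct a random element $w_X$ of $W(X)$ together with the list of $X$, and we maintain two conditions:
\begin{itemize}
\item every edge $e\in E(X)\cup\delta(X)$ has marginal exactly $x_e$ in $w_X$;
\item the list of $X$ has law exactly $[\lambda_X]$, where $\lambda_X$ is the law of $w_X\cap\delta(X)$.
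\end{itemize}
Every element of $W(X)$ meets $\delta(X)$ in an even number of edges. By Lemma \ref{lem:round}(ii), the two conditions thus imply (c), and also that the entries of the lists have even size.

At the root we take the given random even subgraph and the list of $k$ empty sets. Suppose that $X$ has been treated and is not a leaf.

\emph{Pinned children.} Let $F$ be the union of the sets $\delta(C)$ over the pinned children $C$ of $X$. Then $\delta(X)\subseteq F$ and $|F|\le t^2$. Let $\pi$ be the law of $w_X\cap F$. Restriction to $\delta(X)$ sends $[\pi]$ to $[\lambda_X]$, and the values of $[\pi]$ are multiples of $1/k$. Hence there is a list $f^1,\dots,f^k$ of subsets of $F$ with law $[\pi]$ such that $f^i\cap\delta(X)=y_X^i$ for all $i$.

For a pinned child $C$, let $w_C$ be the restriction of $w_X$, and let $y_C^i=f^i\cap\delta(C)$. By Lemma \ref{lem:round}(iii), both conditions hold for $C$. We also obtain (a), and (b) for pairs of pinned children.

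\emph{Free children.} We encode $W(C)$ by matchings in the classical way \cite{Fis}. Take a vertex $(v,e)$ for each $v\in C$ and each edge $e$ at $v$. Join $(v,e)$ to $(v,e')$ for distinct edges $e,e'$ at $v$. For each $e=uv\in E(C)$, join $(u,e)$ to $(v,e)$ by an edge $\bar e$. The terminals are the vertices $(v,e)$ with $e\in\delta(C)$, and we identify them with the edges of $\delta(C)$.

To $w\in W(C)$ associate the matching that consists of the edges $\bar e$ with $e\in E(C)\setminus w$ and the edges $(v,e)(v,e')$ with $e,e'\in w$. Since degrees are at most three, this is a bijection from $W(C)$ to the inner matchings. The trace of the matching is $w\cap\delta(C)$. The marginals of a random inner matching determine those of the corresponding element of $W(C)$.

For $f\subseteq F$, let $I_f=\{i:f^i=f\}$. The size of $I_f$ is a multiple of $k_1$. Suppose that $\pi(f)>0$ and $I_f\ne\emptyset$, and condition $w_X$ on the event $w_X\cap F=f$. This gives a random inner matching for each free child, and we take its marginals as weights. Pair the two terminals of each edge that joins two free children, and apply Lemma \ref{lem:gadgets} with $h=|I_f|$.

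For each free child $C$ we obtain provisional entries $y_C^i$, for $i\in I_f$, and a random element $w_{C,f}$ of $W(C)$. The marginals of $w_{C,f}$ are those of $w_X$ conditioned on $f$, and the law of the entries is within $\eta$ of the law of $w_{C,f}\cap\delta(C)$.

An edge between two free children is a disagreement for at most $\eta|I_f|$ indices of $I_f$. The same holds for an edge between a free child $C$ and a pinned child. Indeed, such an edge lies in $F$, so its marginal in $w_{C,f}$ is $1$ if it belongs to $f$ and $0$ otherwise.

If $\pi(f)>0$ and $I_f=\emptyset$, let $w_{C,f}$ be the restriction of $w_X$ conditioned on $f$. If $\pi(f)=0$, let the provisional entries indexed by $I_f$ be empty. The latter case concerns at most $2\eta k$ indices in total.

Define $w_C$ by choosing $f$ with law $\pi$ and then taking $w_{C,f}$. Its marginals are exactly the $x_e$. The numbers $|I_f|/k$ form the law $[\pi]$, so the law of the provisional list of $C$ is within $\eta+2\eta$ of $\lambda_C$, and hence within $5\eta$ of $[\lambda_C]$. We change at most $5\eta k$ entries to make it exactly $[\lambda_C]$. Both conditions now hold for $C$, and the number of disagreements on each edge in (b) is at most $(\eta+2\eta+2\cdot5\eta)k=13\eta k$.
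\ep

The repairs at a wide node will use edges inside its children. We must ensure that the same edge is not needed at many levels of the hierarchy. Fix a $(t,K)$-hierarchy. The \emph{border} of a node $X$ is the set of vertices of $X$ incident to $\delta(X)$. A cut is \emph{small} if it has fewer than $K$ edges.

\begin{definition}
The sets $Z(X)\subseteq E(X)$ are defined from the leaves upwards. For a leaf, $Z(X)=\emptyset$. For a wide node, $Z(X)$ is the union of the sets $Z(C)$ over its pinned children. For any other node, $Z(X)$ is the union of the sets $Z(C)$ over all its children, together with the edges joining different children.
\end{definition}

\begin{lemma}
The sets $Z(X)$ have the following properties.
\begin{enumerate}
\item[(i)] A small cut disjoint from $Z(X)$ has the whole border of $X$ on one side.
\item[(ii)] If $C,C'$ are children of a wide node, then a small cut disjoint from $Z(C)\cup Z(C')$ has the borders of $C$ and $C'$ on the same side.
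\item[(iii)] Each edge belongs to $Z(C)$ for at most one free node $C$.
\end{enumerate}
\label{lem:z}
\end{lemma}

\pf Distinct children $C,C'$ of a wide node are joined by $K$ edge-disjoint paths. Each of these contains a path between the two borders, and a small cut misses one of them. So (ii) follows from (i) for $C$ and $C'$.

We prove (i) from the leaves upwards; it is trivial for a leaf. The border of any other node $X$ lies in the union of the borders of its pinned children. If $X$ is wide, we apply (ii) to these children. If not, the border of each child lies on one side, and no edge between children is in the cut. Since $G[X]$ is connected, all these borders lie on the same side.

For (iii), let $e\in Z(C)$, where $C$ is a free child of $X$. Then $e\notin Z(X)$. As both ends of $e$ lie in $C$, it follows inductively that $e\notin Z(Y)$ for every ancestor $Y$ of $X$. The nodes containing both ends of $e$ form a chain, which proves (iii).
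\ep

\begin{theorem}
For every $\varepsilon>0$ there is $N(\varepsilon)$ such that the following holds for all $N\ge N(\varepsilon)$. For every graph $G$, every $T\subseteq V(G)$ and every random $T$-join $J$ of $G$, there are $T$-joins $J_1,\dots,J_N$ with
$$\left|\frac{|\{i:e\in J_i\}|}{N}-\Pr(e\in J)\right|\le\varepsilon\qquad\text{for every }e\in E(G).$$
\label{th:main}
\end{theorem}

\pf It suffices to find one suitable length for each $\varepsilon$. Indeed, a list with error $\varepsilon/2$ can be repeated, and the last copy truncated, to reach any sufficiently large length.

By taking symmetric differences with a fixed $T$-join, we may assume that $T=\emptyset$. Subdivide the loops, and replace each vertex of degree $d\ge4$ by a path on $d$ vertices, each receiving one of its edges. The even subgraphs of the old and new graphs correspond bijectively, and components can be treated separately. So we may assume that $G$ is connected, loopless and of maximum degree at most three. Put $x_e=\Pr(e\in J)$.

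Choose an integer $K\ge4/\varepsilon$, then $t$ by Lemma \ref{lem:hierarchy}, then $0<\eta<1$ with $(28+13t)\eta\le\varepsilon/2$, and then $k$ by Lemma \ref{lem:lists}. These numbers depend only on $\varepsilon$. Take a $(t,K)$-hierarchy and the lists given by Lemma \ref{lem:lists}.

Call an edge $e=uv$ \emph{broken at $i$} if $y_{\{u\}}^i$ and $y_{\{v\}}^i$ disagree on it. Let $X(e)$ be the smallest node containing $u$ and $v$. By (a), $e$ is broken exactly when the lists of the two children of $X(e)$ containing its ends disagree on it. By (b), each edge is broken at no more than $13\eta k$ indices. Moreover, a broken edge $e$ has an end in a free child of $X(e)$.

Let $A_i$ be the set of edges $uv$ that belong to both $y_{\{u\}}^i$ and $y_{\{v\}}^i$. By (c), the frequency of $e$ in $A_1,\dots,A_k$ is within $15\eta$ of $x_e$.

Let $Z_i$ consist of the edges broken at $i$, together with the sets $Z(C)$ for all free nodes $C$ such that $\delta(C)$ contains an edge broken at $i$. Since $|\delta(C)|\le t$, Lemma \ref{lem:z}(iii) shows that every edge has frequency at most $13(t+1)\eta$ in $Z_1,\dots,Z_k$.

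Fix $i$. For a wide node $X$, let $B_i(X)$ be the set of edges $e$ broken at $i$ with $X(e)=X$. These sets partition the broken edges, and each has two properties.
\begin{itemize}
\item It has even size. Indeed, summing over the children of $X$ gives
$$\sum_C|y_C^i|\equiv|y_X^i|+|B_i(X)|\pmod2,$$
and all entries of the lists have even size.
\item A small cut disjoint from $Z_i$ has all ends of the edges of $B_i(X)$ on one side. Indeed, each of these edges lies in $Z_i$ and has an end in the border of a child $C$ of $X$ with $Z(C)\subseteq Z_i$. So Lemma \ref{lem:z}(i) and (ii) apply.
\end{itemize}

Chekuri and Shepherd \cite{CS} proved the following. If $S_1,\dots,S_l$ are disjoint vertex sets in an Eulerian graph, and any two vertices in the same set are joined by $2K$ edge-disjoint paths, then there are $K$ edge-disjoint forests, each having every $S_j$ within one component.

Apply this to $G/Z_i$ with every edge doubled, taking for the $S_j$ the classes of vertices that no small cut of $G/Z_i$ separates. We obtain edge sets $R_{i,1},\dots,R_{i,K}$ of $G$ that use each edge at most twice. By the second property, each $B_i(X)$ lies within one component of the spanning subgraph with edge set $Z_i\cup R_{i,j}$. By the first, every component of this subgraph contains an even number of broken edges.

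Let $T_i$ be the set of vertices of odd degree in $A_i$. Each broken edge belongs to $y_{\{v\}}^i$ for exactly one of its ends $v$. Also, $v\in T_i$ if and only if $y_{\{v\}}^i$ contains an odd number of broken edges. Thus every component above contains an even number of vertices of $T_i$, and so $Z_i\cup R_{i,j}$ contains a $T_i$-join $D_{i,j}$.

The $kK$ symmetric differences $A_i\mathbin{\triangle}D_{i,j}$ are even subgraphs. The frequency of $e$ among them differs from $x_e$ by at most
$$15\eta+13(t+1)\eta+\frac2K\le\varepsilon.$$
So the length $kK$ is suitable.
\ep

The approximate form of Conjecture \ref{conj:seymour} follows, with no condition on parity or on the embedding.

\begin{corollary}
For every $r\ge1$ and $0<\varepsilon<1$ there is $c_0$ such that the following holds for every integer $c\ge c_0$. If every $T$-cut of a graph has at least $r$ edges, then there is a list of at least $(1-\varepsilon)cr$ $T$-joins using each edge at most $c$ times.
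\label{cor:joins}
\end{corollary}

\pf By the theorem of Edmonds and Johnson \cite{EJ}, there is a random $T$-join with all marginals at most $1/r$. Apply Theorem \ref{th:main} with error $\varepsilon/r$ and $N=\lfloor cr/(1+\varepsilon)\rfloor$. Each edge is used at most $(1+\varepsilon)N/r\le c$ times, and $N\ge(1-\varepsilon)cr$ for large $c$.
\ep

To obtain $(m,n)$-covers, we still have to make all frequencies exactly equal. The following lemma, and the idea of using it to adjust a cover, are due to DeVos, Johnson and Seymour \cite{DJS}. We include a proof.

\begin{lemma}
The edges of a 3-edge-connected graph $G$ can be partitioned into nine classes so that $G-S$ is bridgeless whenever $S$ lies within one class.
\label{lem:nine}
\end{lemma}

\pf After doubling its edges, $G$ is 6-edge-connected, and has three edge-disjoint spanning trees by the Nash-Williams--Tutte theorem. So $G$ has three spanning trees with no edge common to all three. Fix one of them, root it, and call the edges outside it \emph{links}. A link \emph{covers} the edges of the tree path between its ends. Every tree edge is covered by at least two links.

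It suffices to color the links with three colors so that every tree edge is covered by links of two different colors. Deleting links of a single color then creates no bridge, and the three trees give nine such sets covering $E(G)$.

Order the links by nondecreasing depth of the top vertex of their path. We require that, for every tree edge, the first two links covering it get different colors. The path of a link $\ell$ consists of two branches going down from its top vertex. An earlier link that covers an edge of a branch also covers all higher edges of that branch. Hence the edges of a branch for which $\ell$ comes second all have the same first link. So $\ell$ must avoid at most two earlier colors, and we can color greedily.
\ep

A graph with a vertex of degree three and no loop can have an $(m,n)$-cover only if $n$ is even and $m\ge3n/2$. These conditions are asymptotically sufficient.

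\begin{theorem}
For every $\varepsilon>0$ there is $n_0$ such that every bridgeless graph has an $(m,n)$-cover whenever $n\ge n_0$ is even and $m\ge(3/2+\varepsilon)n$.
\label{th:cover}
\end{theorem}

\pf Components can be treated separately. If $\{e,f\}$ is a cut, then an $(m,n)$-cover of $G/e$ extends to $G$, by adding $e$ to the subgraphs that contain $f$. So we may assume that $G$ is 3-edge-connected.

Replace each vertex of $G$ by a cycle, each vertex of which receives one edge end. The result is a bridgeless cubic graph. By Edmonds' theorem \cite{Edm}, it has a random perfect matching with all marginals $1/3$. The complement of this matching, restricted to $E(G)$, is a random even subgraph of $G$ with all marginals $2/3$.

Fix a small $\gamma>0$, and let $N=N(\gamma)$. Theorem \ref{th:main} gives $N$ even subgraphs covering each edge $e$ exactly $w(e)$ times, where $|w(e)-2N/3|\le\gamma N$. Put $w_0=\lceil(2/3-\gamma)N\rceil$ and $s=9\lfloor2\gamma N\rfloor$.

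For each class of Lemma \ref{lem:nine} and each $1\le j\le\lfloor2\gamma N\rfloor$, take the set of edges of that class with $w(e)-w_0\ge j$. This gives sets $S_1,\dots,S_s$ such that each edge $e$ lies in exactly $w(e)-w_0$ of them. Each graph $G-S_l$ is bridgeless, so it has a $(7,4)$-cover \cite{BJJ}. Take these $s$ covers together with four copies of the original list. Every edge $e$ is now covered
$$4w(e)+4\bigl(s-w(e)+w_0\bigr)=4(w_0+s)$$
times. We have obtained an $(m_1,n_1)$-cover, where $m_1=4N+7s$ and $n_1=4(w_0+s)$ do not depend on $G$. For $\gamma$ small enough,
$$\frac{m_1}{n_1}\le\frac{4+126\gamma}{8/3-4\gamma}\le\frac32+\frac\varepsilon2.$$

Write an even $n\ge4$ as $an_1+b$ with $a\ge0$ and $4\le b\le n_1+2$. Then $b$ is a sum of fours and sixes. Combining $a$ copies of our cover with $(7,4)$-covers and $(10,6)$-covers \cite{Fan}, we cover every edge exactly $n$ times by at most $(3/2+\varepsilon/2)n+2(n_1+2)$ even subgraphs. This is at most $m$ when $n$ is large, and we complete the list with empty subgraphs.
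\ep

\section{Concluding remarks}

The dual formulation is essential once planarity is dropped, since Theorem \ref{th:main} is false for cuts. A uniformly random cut of $K_n$ has all marginals $1/2$, yet $N$ cuts can cover all edges only if $n\le2^N$.

The representatives in Lemma \ref{lem:gadgets} are not constructed, so the proof gives no explicit bound on $N(\varepsilon)$. It would be interesting to know whether a polynomial in $1/\varepsilon$ suffices, and whether $c_0$ in Corollary \ref{cor:joins} can be made independent of $r$.

In a cubic graph, a given vertex is missed by exactly $m-3n/2$ members of an $(m,n)$-cover. Theorem \ref{th:cover} makes this an arbitrarily small proportion, but not zero. It therefore does not show that a bounded number of perfect matchings cover the edges. Nor do our results decide the conjecture of K\"undgen and Ramamurthi \cite{KR}, highlighted in \cite{KN}, that planar graphs are weakly 4-choosable.

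\end{document}
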